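\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\Scl}{\mathsf{scl}}
\newcommand{\lScl}{\underline{\mathsf{scl}}}
\newcommand{\uScl}{\overline{\mathsf{scl}}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\supess}{ess\,sup}
\DeclareMathOperator{\infess}{ess\,inf}

\title{Scales of measures: a short proof of the comparison theorem}
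\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helfter's main theorem on \emph{scales} consists of eight inequalities between
the local, box and quantization scales of a measure on a metric space. We give a
short, self-contained proof. It needs no Hausdorff measure, no packing measure and
no covering lemma, and it treats lower and upper scales at once. Its core is an
almost sure lower bound on the mass of balls in terms of covering numbers, valid
for every Borel measure on every metric space.
\end{abstract}

\tableofcontents

\section{Introduction and results}

The size of a measure on a metric space can be read from the mass of its small
balls, from the number of balls needed to cover a set that carries mass, or from
the number of points needed to approximate it on average. When these quantities
behave like powers of the precision, their exponents are the local, box and
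quantization dimensions. Relations between them were obtained by Graf--Luschgy
\cite{GL00} and P\"otzelberger \cite{Pot01} in Euclidean spaces, and more recently
by Ayd{\i}n \cite{Ayd25} in Polish spaces.

These dimensions are infinite for the Wiener measure \cite{DL05} and for the ergodic
decompositions of some smooth dynamical systems \cite{BB21}. To study such measures,
Helfter \cite{Hel25} replaced the powers by more general families of gauges, called
\emph{scalings}. His main result \cite[Thm C]{Hel25} compares the resulting local,
box and quantization \emph{scales}. It answered a question of Berger \cite{Ber20};
see also the survey \cite{Ber26}.

The original proof is the only one we know in this generality. It bounds the local
scales by way of the Hausdorff and packing scales, which do not occur in the
statement. This requires constructing Hausdorff and packing measures, identifying
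the upper box scale with the critical value of the packing premeasure, and applying
the Vitali covering lemma to restrictions of the measure. So it is natural to ask:

\begin{question*}
Can the local scales be compared with the box scales directly?
\end{question*}

We do so by one application of the monotone convergence theorem. The idea is to
sort the radii according to the size of the covering number, rather than according
to their own size. This yields a pointwise estimate in which no scaling appears,
and which controls the lower and the upper local scales together.

Section~\ref{sec:def} gives the definitions, Section~\ref{sec:results} the
statements, and Section~\ref{sec:app} an application. The whole proof is in
Sections~\ref{sec:functions} and~\ref{sec:measures}. It relies only on basic
integration theory.

\subsection{From counting functions to scales}\label{sec:def}

The notions below are those of \cite{Hel25}, written so that all three kinds of
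scales have the same form.

\begin{definition}[Scaling]
A \emph{scaling} is a family $\Scl=(\scl_\alpha)_{\alpha>0}$ of non-decreasing
functions from $(0,1)$ to $(0,+\infty)$ with the following property. Whenever
$\alpha>\beta>0$, every $\lambda>1$ sufficiently near $1$ satisfies, as
$\epsilon\to0$:
\begin{equation}\tag{$*$}\label{eq:scaling}
\scl_\alpha(\epsilon)=o\big(\scl_\beta(\epsilon^\lambda)\big)
\qand
\scl_\alpha(\epsilon)=o\big(\scl_\beta(\epsilon)^\lambda\big)\;.
\end{equation}
\end{definition}

Examples are $\epsilon^\alpha$ (the \emph{dimension}), $\exp(-\epsilon^{-\alpha})$
(the \emph{order}) and $|\log\epsilon|^{-\alpha}$.

\begin{definition}[Scales of a function]
For $f:(0,+\infty)\to[0,+\infty]$ we set:
\[
\lScl\, f=\sup\Big\{\alpha>0:\lim_{\epsilon\to0}f(\epsilon)\,\scl_\alpha(\epsilon)=+\infty\Big\}
\qand
\uScl\, f=\inf\Big\{\alpha>0:\lim_{\epsilon\to0}f(\epsilon)\,\scl_\alpha(\epsilon)=0\Big\}\;,
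\]
where $\sup\emptyset=0$ and $\inf\emptyset=+\infty$.
\end{definition}

Throughout, $(X,d)$ is an arbitrary metric space and $\mu$ is a non-null Borel
measure on $X$, possibly infinite. Balls are open. We use three non-increasing
functions of $\epsilon>0$, with values in $[0,+\infty]$:
\begin{itemize}
\item for $x\in X$, the \emph{inverse mass} $\cM_x(\epsilon)=1/\mu(B(x,\epsilon))$,
with $1/0=+\infty$ and $1/\infty=0$;
\item for $E\subset X$, the \emph{covering number} $\cN_E(\epsilon)$, the least
number of $\epsilon$-balls centered in $E$ that cover $E$;
\item the \emph{quantization number} $\cQ_\mu(\epsilon)$, the least cardinality of a
non-empty finite set $C\subset X$ with $\int_X d(x,C)\,d\mu(x)\le\epsilon$.
\end{itemize}
The last two equal $+\infty$ when no finite family qualifies.\footnote{Using closed
balls, centers outside $E$, or a strict inequality in the definition of $\cQ_\mu$
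changes $\epsilon$ by at most a factor $2$. By the first condition in
\eqref{eq:scaling}, the scales are unaffected.}

\begin{definition}[Local, box and quantization scales]
The lower \emph{local}, \emph{box} and \emph{quantization} scales are:
\[
\lScl_\loc\mu(x)=\lScl\,\cM_x\;,\qquad
\lScl_B E=\lScl\,\cN_E\;,\qquad
\lScl_Q\mu=\lScl\,\cQ_\mu\;.
\]
With $E$ ranging over Borel sets, the lower box scales of the measure $\mu$ are:
\[
\lScl_B\mu=\inf\{\lScl_B E:\mu(E)>0\}
\qand
\lScl^*_B\mu=\inf\{\lScl_B E:\mu(X\setminus E)=0\}\;.
\]
The upper scales are obtained by writing $\uScl$ for $\lScl$ everywhere.
\end{definition}

\subsection{Results on the comparison of scales}\label{sec:results}

Here is the theorem that we reprove, with the labels of \cite[Thm C]{Hel25}.

\begin{theo}[Helfter]\label{thm:main}
Let $\mu$ be a non-null Borel measure on a metric space and let $\Scl$ be a scaling.
Then:
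\[
\infess\lScl_\loc\mu\overset{(a)}{\le}\lScl_B\mu\overset{(b)}{\le}\lScl_Q\mu\;,
\qquad
\infess\uScl_\loc\mu\overset{(c)}{\le}\uScl_B\mu\overset{(d)}{\le}\uScl_Q\mu\;,
\]
\[
\supess\lScl_\loc\mu\overset{(e)}{\le}\lScl_Q\mu\overset{(f)}{\le}\lScl^*_B\mu\;,
\qquad
\supess\uScl_\loc\mu\overset{(g)}{\le}\uScl_Q\mu\overset{(h)}{\le}\uScl^*_B\mu\;,
\]
where in $(f)$ and $(h)$, and only there, $\mu$ is assumed finite.
\end{theo}

\begin{remark}
Finiteness is not displayed in the statement of \cite{Hel25}, but it is used in
the proof of $(f)$ and $(h)$ there, and it cannot be omitted. Take $X=(0,1)$ and
$d\mu=dx/x$. A finite set $C\subset X$ stays away from $0$, so
$\int_X d(x,C)\,d\mu(x)=+\infty$. Thus both quantization dimensions are infinite,
whereas $X$ has box dimension $1$. It is enough, however, that $\mu$ be finite on
bounded sets: if the right-hand side of $(f)$ or $(h)$ is finite, then some bounded
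set has full mass.
\end{remark}

The following estimate replaces all the material on Hausdorff and packing scales.

\begin{theo}\label{thm:balls}
Let $E\subset X$ be a totally bounded Borel set. For $\mu$-almost every $x\in E$
there is $c>0$ such that, for every $\epsilon>0$:
\[
\mu\big(B(x,2\epsilon)\big)\ge
\frac{c}{\cN_E(\epsilon)\,\big(1+\log_2\cN_E(\epsilon)\big)^2}\;.
\]
\end{theo}

Its proof starts from the integral inequality \eqref{eq:integral}, which is standard
in nonparametric regression; see \cite[Ch.~5]{GKKW02}. Summing such a bound over the
radii $2^{-n}$ is a classical argument of dimension theory. That argument loses a
power of $|\log\epsilon|$, which the scaling $|\log\epsilon|^{-\alpha}$ does not
absorb. In Theorem~\ref{thm:balls} the loss is a power of $\log\cN_E(\epsilon)$,
which every scaling absorbs. A related dyadic sorting, by the values of the gauge,
appears in the study of packing premeasures in \cite[\S2.4]{Hel25}.

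The two other ingredients, Lemmas~\ref{lem:quant} and~\ref{lem:full}, follow the
ideas of \cite[\S3.2]{Hel25}. We prove them in full. Lemma~\ref{lem:compare} takes
the place of the various technical lemmas on scalings.

\subsection{Application to emergence}\label{sec:app}

The proof also gives a form of $(e)$ and $(g)$ that involves no scaling.

\begin{corollary}\label{cor:explicit}
Assume that $\cQ_\mu$ takes finite values. For $\mu$-almost every $x$ there is $K>0$
such that, for every $\epsilon\in(0,1/2]$:
\[
\mu\Big(B\big(x,K\epsilon\,(\log_2\epsilon)^2\big)\Big)\ge
\frac{1}{K\,\cQ_\mu(\epsilon)\,\big(1+\log_2\cQ_\mu(\epsilon)\big)^2}\;.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:balls} to each of the sets $F_m$ of Lemma~\ref{lem:quant}
below, at the radius $4m\epsilon(\log_2\epsilon)^2$, and take $K=\max(8m,1/c)$.
\end{proof}

When $\mu$ is the ergodic decomposition of an invariant probability measure on a
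compact metric space, $\cQ_\mu$ is the emergence of the system \cite{BB21}. The
corollary is then a quantitative version of Helfter's answer to
\cite[Pbm 4.22]{Ber20}.

\section{Scales of functions}\label{sec:functions}

For $f,g:(0,+\infty)\to[0,+\infty]$, we write $f\preceq g$ if for every $\lambda>1$
there is a constant $A\in(0,+\infty)$ such that:
\[
f(\epsilon)\le A\cdot g(\epsilon^\lambda)^\lambda
\qquad\text{for all small }\epsilon>0\;.
\]
The next lemma is the only step of the proof that uses \eqref{eq:scaling}.

\begin{lemma}\label{lem:compare}
If $f\preceq g$, then $\lScl\,f\le\lScl\,g$ and $\uScl\,f\le\uScl\,g$ for every
scaling.
\end{lemma}

\begin{proof}
Let $\alpha>\beta>0$ and pick $\gamma\in(\beta,\alpha)$. By \eqref{eq:scaling} there
is $\lambda>1$ such that
$\scl_\alpha(\epsilon)\le\scl_\gamma(\epsilon)^\lambda\le\scl_\beta(\epsilon^\lambda)^\lambda$
for small $\epsilon$. Hence, for small $\epsilon$:
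\[
f(\epsilon)\,\scl_\alpha(\epsilon)\le
A\cdot\big(g(\epsilon^\lambda)\,\scl_\beta(\epsilon^\lambda)\big)^\lambda\;.
\]
So $f\cdot\scl_\alpha\to+\infty$ implies $g\cdot\scl_\beta\to+\infty$, and
$g\cdot\scl_\beta\to0$ implies $f\cdot\scl_\alpha\to0$. As $\alpha>\beta$ are
arbitrary, these implications give the two inequalities.
\end{proof}

\section{Scales of measures}\label{sec:measures}

We now establish three relations $\preceq$ between the functions $\cM_x$, $\cN_E$ and
$\cQ_\mu$. The first two come from the same observation.

\begin{fact}\label{fact:sum}
Let $E$ be a Borel set and let $h_n:X\to[0,+\infty]$, $n\ge1$, be Borel functions with
$\int_E h_n\,d\mu\le1$. Then $\sup_n h_n(x)/n^2<+\infty$ for $\mu$-almost every
$x\in E$.
\end{fact}

\begin{proof}
The function $\sum_n h_n/n^2$ has finite integral over $E$, so it is finite almost
everywhere on $E$.
\end{proof}

\subsection{Local and box scales: proof of Theorem~\ref{thm:balls}}

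\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We may assume $E\neq\emptyset$. Since balls are open, $x\mapsto\mu(B(x,\epsilon))$ is
lower semicontinuous, so $x\mapsto\cM_x(\epsilon)$ is Borel.

If $B$ is a ball of radius $\epsilon$ and $x\in B$, then $B\subset B(x,2\epsilon)$,
and so $\cM_x(2\epsilon)\le1/\mu(B)$. Hence $\int_B\cM_x(2\epsilon)\,d\mu(x)\le1$; the
integral vanishes if $\mu(B)$ is $0$ or $+\infty$. Summing over a minimal covering of
$E$ gives:
\begin{equation}\label{eq:integral}
\int_E\cM_x(2\epsilon)\,d\mu(x)\le\cN_E(\epsilon)\;.
\end{equation}
For $n\ge1$, put:
\[
h_n(x):=2^{-n}\sup\big\{\cM_x(2\epsilon):\epsilon>0,\ \cN_E(\epsilon)\le2^n\big\}\;.
\]
The admissible radii form a non-empty set that does not depend on $x$. As $\cM_x$ is
non-increasing, the supremum is a non-decreasing limit along one sequence of
admissible radii, the same for all $x$. Thus $h_n$ is Borel, and \eqref{eq:integral}
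with monotone convergence gives $\int_E h_n\,d\mu\le1$.

By Fact~\ref{fact:sum}, for almost every $x\in E$ there is $K\in(0,+\infty)$ with
$h_n(x)\le Kn^2$ for all $n$. Given $\epsilon>0$, choose $n\ge1$ with
$2^{n-1}\le\cN_E(\epsilon)<2^n$. Then:
\[
\cM_x(2\epsilon)\le2^nh_n(x)\le K\,2^nn^2\le
2K\,\cN_E(\epsilon)\big(1+\log_2\cN_E(\epsilon)\big)^2\;.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:local}
For every Borel set $E$, we have $\cM_x\preceq\cN_E$ for $\mu$-almost every $x\in E$.
\end{corollary}

\begin{proof}
If $E$ is not totally bounded, then $\cN_E=+\infty$ near $0$ and the claim is trivial.
Otherwise let $x$ satisfy Theorem~\ref{thm:balls} and let $\lambda>1$. For small
$\epsilon$ we have $\cM_x(\epsilon)\le\cM_x(2\epsilon^\lambda)$. This is at most
$A\cdot\cN_E(\epsilon^\lambda)^\lambda$ for some constant $A$, because
$N(1+\log_2N)^2/N^\lambda$ is bounded for $N\ge1$.
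\end{proof}

\subsection{Box and quantization scales}

\begin{lemma}\label{lem:quant}
Assume that $\cQ_\mu$ takes finite values. There are closed sets $F_m$, $m\ge1$, which
cover $\mu$-almost all of $X$ and satisfy:
\begin{equation}\label{eq:quant}
\cN_{F_m}\big(4m\epsilon\,(\log_2\epsilon)^2\big)\le\cQ_\mu(\epsilon)
\qquad\text{for every }\epsilon\in(0,1/2]\;.
\end{equation}
In particular $\cN_{F_m}\preceq\cQ_\mu$.
\end{lemma}

\begin{proof}
For $n\ge1$, choose a set $C_n$ of $\cQ_\mu(2^{-n})$ points with
$\int_X d(x,C_n)\,d\mu(x)\le2^{-n}$. By Fact~\ref{fact:sum} applied to
$h_n=2^nd(\cdot,C_n)$, almost every point lies in one of the closed sets:
\[
F_m:=\big\{x\in X: d(x,C_n)\le m\,n^2\,2^{-n}\text{ for all }n\ge1\big\}\;.
\]
Given $\epsilon\in(0,1/2]$, choose $n\ge1$ with $2^{-n-1}<\epsilon\le2^{-n}$, and set
$r:=2m\epsilon(\log_2\epsilon)^2$. Then $m\,n^22^{-n}<r$, so the $r$-balls centered in
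$C_n$ cover $F_m$. Each of them that meets $F_m$ lies in a $2r$-ball centered in
$F_m$. Hence $\cN_{F_m}(2r)\le\cQ_\mu(2^{-n})\le\cQ_\mu(\epsilon)$, which is
\eqref{eq:quant}.

Finally, let $\lambda>1$. For small $\epsilon$ we have
$4m\epsilon^\lambda(\log_2\epsilon^\lambda)^2\le\epsilon$, and so
$\cN_{F_m}(\epsilon)\le\cQ_\mu(\epsilon^\lambda)\le\cQ_\mu(\epsilon^\lambda)^\lambda$.
\end{proof}

\begin{lemma}\label{lem:full}
If $\mu$ is finite and $E$ is a Borel set with $\mu(X\setminus E)=0$, then
$\cQ_\mu\preceq\cN_E$.
\end{lemma}

\begin{proof}
Let $\lambda>1$. If $C$ is the set of centers of a finite covering of $E$ by
$\epsilon^\lambda$-balls, then $\int_X d(x,C)\,d\mu(x)\le\mu(X)\,\epsilon^\lambda$. For
small $\epsilon$ this is at most $\epsilon$, and so
$\cQ_\mu(\epsilon)\le\cN_E(\epsilon^\lambda)\le\cN_E(\epsilon^\lambda)^\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

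\begin{proof}
Let $\mathsf s$ stand for either $\lScl$ or $\uScl$. By Lemma~\ref{lem:compare} and
Corollary~\ref{cor:local}, every Borel set $E$ satisfies:
\begin{equation}\label{eq:locbox}
\mathsf s_\loc\mu(x)\le\mathsf s_BE\qquad\text{for $\mu$-almost every }x\in E\;.
\end{equation}

\noindent\textsc{Proof of $(a)$ and $(c)$:}
If $\mu(E)>0$, then \eqref{eq:locbox} gives $\infess\mathsf s_\loc\mu\le\mathsf s_BE$.
Take the infimum over such $E$.

\smallskip
\noindent\textsc{Proof of $(b)$, $(d)$, $(e)$ and $(g)$:}
If $\cQ_\mu$ takes the value $+\infty$, then $\mathsf s_Q\mu=+\infty$ and these
inequalities are trivial. Otherwise, Lemmas~\ref{lem:quant} and~\ref{lem:compare}
give $\mathsf s_BF_m\le\mathsf s_Q\mu$ for every $m$. As $\mu$ is non-null, some $F_m$
has positive mass, whence $\mathsf s_B\mu\le\mathsf s_Q\mu$. Moreover,
\eqref{eq:locbox} gives $\mathsf s_\loc\mu\le\mathsf s_Q\mu$ almost everywhere on each
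$F_m$, hence almost everywhere on $X$.

\smallskip
\noindent\textsc{Proof of $(f)$ and $(h)$:}
Here $\mu$ is finite. If $\mu(X\setminus E)=0$, then Lemmas~\ref{lem:full}
and~\ref{lem:compare} give $\mathsf s_Q\mu\le\mathsf s_BE$. Take the infimum over
such $E$.
\end{proof}

\end{document}
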